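\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\interval}{\mathsf{interval}}
\newcommand{\repr}{\mathsf{repr}}

\title{Enumeration of Characteristic Substrings in BWT-runs Bounded Space without Weiner Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal repeats, minimal unique substrings, and minimal absent words are three basic families of characteristic substrings. Nishimoto and Tabei showed how to enumerate them from the run-length encoded Burrows--Wheeler transform (RLBWT) of a string of length $n$ in $O(r)$ words of $w$ bits and $O(n\log\log_w(n/r))$ time plus the output size, where $r$ is the number of runs. Kimura and I reduced the time to $O(n)$ plus the output size. Both proofs traverse the Weiner-link tree with range distinct queries, and both need one combinatorial bound for the time and another for the space. We give a simpler proof, which also attains the linear bound. An eight-line algorithm climbs the suffix tree from the first row of each run by scanning the LCP array. It takes linear time because every step joins two intervals, and $O(r)$ words because it pushes one interval per run onto a stack. The proof is self-contained and uses only arrays and linked lists.
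\end{abstract}

\section{Introduction}

Maximal repeats, minimal unique substrings (MUSs), and minimal absent words (MAWs) are used in sequence analysis, text classification, and data compression. The strings in these applications are often long and highly repetitive, so working space is the main obstacle to enumerating them.

The classical approach visits the suffix tree bottom-up by scanning the longest common prefix (LCP) array with a stack~\cite{Kasai,AKO}. Enhanced suffix arrays give linear-time algorithms for maximal repeats~\cite{OT} and for MAWs~\cite{Barton}, in $O(n)$ words for a string of length $n$. Compressing the arrays is not enough to reduce this space. On $a^{n-1}\$$, whose Burrows--Wheeler transform (BWT) has only two runs, the stack itself grows to $\Theta(n)$ entries. A second approach therefore follows Weiner links, which it computes by range distinct queries on the BWT~\cite{BBO,BC,BCKM}.

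Nishimoto and Tabei~\cite{renum} carried the second approach over to the \emph{run-length encoded BWT (RLBWT)}. Their algorithm, r-enum, works in $O(r)$ words, where $r$ is the number of runs. Its proof has four parts:
\begin{enumerate}
\item LF and range distinct queries are implemented on the RLBWT.
\item The children of a node $aP$ are assembled from Weiner links that leave the children of $P$.
\item The time is bounded by a known count of these links.
\item The space is bounded by mapping the LCP entries of any one value injectively to the runs.
\end{enumerate}
Kimura and I~\cite{KI} obtained linear time by replacing predecessor search with the move structure~\cite{move}, and kept the four parts. We know of no other proof that covers all three families.

\emph{Contribution.}
We prove the main theorem of~\cite{renum}, with the same input and output and with the time bound of~\cite{KI}, by returning to the classical approach. The interval of a maximal repeat always contains the first row of a run. Hence the maximal repeats lie on $r$ leaf-to-root paths of the suffix tree. We climb these paths from left to right and remember only the node at which each climb stopped. No Weiner-link traversal, range distinct query, or predecessor structure is needed, and the bounds on time and space can be read off the algorithm (Table~\ref{tab}).

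The climb needs to scan the LCP array in both directions. It is known how to do this in $O(r)$ words~\cite{KMP,GNP,Sanaullah,Brown}, and we include a full proof. Our treatment of MUSs is also known: it is the criterion of Ilie and Smyth~\cite{IS}, which I and K\"oppl~\cite{IK} applied to sampled LCP values. Describing MAWs by sets of preceding characters is standard~\cite{Barton,BC}. To our knowledge, the traversal in Section~\ref{sec:traverse} and its use for maximal repeats and MAWs in $O(r)$ words are new.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:traverse} presents the traversal, and Section~\ref{sec:enum} derives the main theorem from it. Appendix~A proves the lemma on move structures that we use.

\begin{table}[t]
\centering\footnotesize
\caption{Proofs that the three families can be enumerated in $O(r)$ words. Each time bound has an additional term for the number of MAWs. The last two columns refer to the traversal.}
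\label{tab}
\smallskip
\begin{tabular}{l|l|l|l|l}
Method & Time & Tools & Time argument & Space argument\\ \hline
r-enum~\cite{renum} & $O(n\log\log_w(n/r))$ & predecessor, range distinct & Weiner-link count & width of a level\\
\cite{KI} & $O(n)$ & move, range distinct & Weiner-link count & width of a level\\ \hline
This paper & $O(n)$ & move, LCP samples & $n-1$ joins & $r$ pushes
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We keep the setting of~\cite{renum}. The string $T[1..n]$ has length $n\ge2$, contains every character of $\Sigma=[1,\sigma]$, and ends with a character $\$$ that occurs nowhere else. The model is the word RAM with words of $w=\Theta(\log n)$ bits. The output is not counted as working space.

A \emph{repeat} is a string with at least two occurrences in $T$. A repeat $P$ is \emph{maximal} if $cP$ and $Pc$ have fewer occurrences than $P$ for every character $c$. We count the empty string $\varepsilon$ as a maximal repeat; it can be dropped from the output if unwanted. A string is a \emph{MUS} if it occurs once and deleting its first or its last character always leaves a repeat. It is a \emph{MAW} if it does not occur but both deletions leave strings that occur.

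\subsection{Suffix array, BWT, and RLBWT}

Suffix $p$ is $T[p..n]$. The suffix array $\SA[1..n]$ lists the suffixes in lexicographic order, and we call $i$ the \emph{row} of position $\SA[i]$. Rows are ordered from left to right. For $2\le i\le n$, \emph{gap} $i$ lies between rows $i-1$ and $i$. Its \emph{label} consists of the length $h[i]$ of the longest common prefix of these two suffixes, and the two characters that follow this prefix in them. Thus $h$ is the LCP array, except that we set $h[1]=h[n+1]=-1$.

The BWT is $L[i]=T[\SA[i]-1]$, and $\LF(i)$ is the row of position $\SA[i]-1$, where position $0$ means $n$. A \emph{run} is a maximal interval of rows on which $L$ is constant, and its \emph{head} is its first row. Let $s_1<\dots<s_r$ be the heads, and let $s_{r+1}=n+1$. The RLBWT is the list of pairs $(L[s_j],s_j)$. Note that $\sigma\le r$.

The permutation $\LF$ sorts the rows stably by $L$. Hence $\LF(i)-i$ is constant on each run, and the $r$ constants are found in $O(r)$ time by counting characters.

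\subsection{Suffix tree}

For a substring $W$, let $\interval(W)$ be the interval of rows whose suffixes start with $W$. For a character $a\ne\$$,
\begin{equation}\label{eq:lf}
\interval(aW)=\{\LF(i) \mid i\in\interval(W),\ L[i]=a\},
\end{equation}
and the right side is empty if $aW$ does not occur.

Any two of these intervals are nested or disjoint, and under inclusion they form the \emph{suffix tree}. Its leaves are the single rows. Call $P$ \emph{branching} if $Pc$ occurs for at least two characters $c$. Each internal node is $\interval(P)$ for exactly one branching $P$, and we identify it with $P$. Its \emph{depth} is $|P|$, and its children are the intervals $\interval(Pc)$. The \emph{rich representation} of $P$ is
\[
\repr(P)=\bigl(\interval(P),\ \{(c,\interval(Pc)) \mid Pc\text{ occurs}\},\ |P|\bigr).
\]
Two standard facts follow from the sorted order of the rows~\cite{AKO}.
\begin{itemize}
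\item[(F1)] If $[b,e]$ is an internal node of depth $d$, then $h[b]<d$, $h[e+1]<d$, and $h[i]\ge d$ for $b<i\le e$. Equality holds exactly at the gaps between children.
\item[(F2)] The parent of a node $[b,e]$ has depth $\max(h[b],h[e+1])$. For the root, this maximum is $-1$.
\end{itemize}

\begin{lemma}\label{lem:mr}
The maximal repeats are the branching strings whose intervals are not contained in a run.
\end{lemma}
\begin{proof}
The string $\varepsilon$ satisfies both conditions. A nonempty repeat $P$ does not contain $\$$, so each of its occurrences is followed by a character. Hence every $Pc$ is rarer than $P$ exactly when $P$ is branching. By~\eqref{eq:lf}, and since $L$ contains only one $\$$, some $aP$ is as frequent as $P$ exactly when $L$ is constant on $\interval(P)$.
\end{proof}

In particular, the parent of a maximal repeat is a maximal repeat, so the maximal repeats form a subtree containing the root.

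\section{Traversing maximal repeats in $O(r)$ words}\label{sec:traverse}

In this section, we list the rich representations of all maximal repeats in postorder.

\subsection{Data structures}

The two lemmas in this subsection are known. We say that a permutation $\pi$ of $[1,n]$ is \emph{given by pieces} if we have a partition of $[1,n]$ into $O(r)$ intervals, the \emph{pieces}, with $\pi(x)-x$ a known constant on each. The first lemma is the move structure of~\cite{move} (see also~\cite{Brown}). It is proved in Appendix~A.

\begin{lemma}\label{lem:move}
Let $\pi$ be given by pieces. After preprocessing in $O(n)$ time and $O(r)$ words, a \emph{$\pi$-cursor} can be opened at any $x$ in $O(n/r)$ time and moved from $x$ to $\pi(x)$ in $O(1)$ time. A cursor takes $O(1)$ words and knows $x$ and the piece containing $x$.
\end{lemma}

For $p=\SA[i]$, let $\lambda(p)$ and $\lambda'(p)$ be the lengths of the longest common prefixes of suffix $p$ with the suffixes in rows $i-1$ and $i+1$. Here rows are read cyclically. The suffixes in rows $1$ and $n$ start with different characters, so the values that wrap around are $0$.

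The second lemma is the algorithm of Kasai et al.~\cite{Kasai}, in the form of~\cite{KMP}, run on the samples of the r-index~\cite{GNP} as in~\cite{Sanaullah,Brown}. We additionally keep the mismatching characters that it finds.

\begin{lemma}\label{lem:scan}
After preprocessing the RLBWT in $O(n)$ time and $O(r)$ words, the following hold.
\begin{itemize}
\item[(i)] A \emph{left cursor} or a \emph{right cursor} can be opened at any head in $O(n/r)$ time and moved one row in its direction in $O(1)$ time. It takes $O(1)$ words. At row $i$, it knows $i$, $\SA[i]$, the run containing $i$, and the label of the next gap in its direction.
\item[(ii)] The row of $p$ and the values $\lambda(p),\lambda'(p)$ can be listed for $p=1,\dots,n$ in $O(n)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Reading $T$.}
Apply Lemma~\ref{lem:move} to $\LF^{-1}$, whose pieces are the $\LF$-images of the runs. A cursor at the row of $p$ moves to the row of $p+1$. Its piece tells us the run containing that next row, and the character of this run is $T[p]$. Start at the row of position $1$, where $L$ is $\$$, and pass once over $T$. Record the $\SA$-values of the first and last rows of all runs, and the rows of the positions $1,1+\lceil n/r\rceil,1+2\lceil n/r\rceil,\dots$. From these rows we can start reading $T$ at any position in $O(n/r)$ time, and continue in $O(1)$ time per character.

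\emph{Sampling.}
For $p=\SA[i]$, let $\phi(p)=\SA[i-1]$, cyclically. Call $p$ \emph{marked} if $i$ is a head. Position $1$ is marked because $\$$ forms a run by itself. If $p$ is unmarked, then $L[i-1]=L[i]\ne\$$ and $\LF(i-1)=\LF(i)-1$, so
\[
\phi(p)=\phi(p-1)+1,\qquad \lambda(p)=\lambda(p-1)-1 .
\]
Thus the marked positions start $r$ pieces, on each of which $\phi(p)-p$, $p+\lambda(p)$, and $\phi(p)+\lambda(p)$ are constant. So are the mismatching characters $T[p+\lambda(p)]$ and $T[\phi(p)+\lambda(p)]$. The pass above found the marked positions in increasing order. It also found their $\phi$-values, which are the $\SA$-values at the last rows of the preceding runs.

\emph{Computing the samples.}
If $\lambda(p)\ge1$, then suffix $\phi(p)+1$ is smaller than suffix $p+1$ and shares $\lambda(p)-1$ characters with it. Hence $\lambda(p+1)\ge\lambda(p)-1$, that is, $p+\lambda(p)$ is nondecreasing. Process the marked positions $p$ in increasing order. Let $\ell=\max(0,q+\lambda(q)-p)$, where $q$ is the previous marked position, and let $\ell=0$ for $p=1$. Then $\ell\le\lambda(p)$. Read $T$ from $p+\ell$ and from $\phi(p)+\ell$ up to the first mismatch, which exists because $\$$ is unique. This gives $\lambda(p)$ and the two characters. The first reading position advances with every match and never moves back, so there are at most $n$ matches in total. The $2r$ starts cost $O(n)$ time as well.

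A left cursor is now a $\phi$-cursor with counters for the row and the run. Its piece supplies the label of the next gap. Right cursors and $\lambda'$ are obtained symmetrically, using row $i+1$ for row $i-1$ and last rows of runs for heads. For (ii), repeat the pass over $T$ while scanning the two sorted lists of pieces.
\end{proof}

\subsection{Algorithm}

The algorithm has one phase per run. Phase $j$ starts at the leaf $s_j$ and moves to the parent for as long as the parent does not contain $s_{j+1}$. It finds the parent by widening the current interval, and it jumps over the intervals left by earlier phases. These are kept on a stack, which is initially empty.

\begin{center}
\begin{tabular}{rl}
\hline
1 & \textbf{for} $j=1,\dots,r$\\
2 & \quad $m\gets\min h[s_j+1..s_{j+1}]$;\quad $b\gets s_j$;\quad $e\gets s_j$\\
3 & \quad \textbf{while} $d\gets\max(h[b],h[e+1])$ is greater than $m$\\
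4 & \qquad \textbf{while} $h[e+1]\ge d$: \ $e\gets e+1$\\
5 & \qquad \textbf{while} $h[b]\ge d$\\
6 & \qquad\quad \textbf{if} the top of the stack has the form $[b',b-1]$ \textbf{then} pop it, $b\gets b'$ \textbf{else} $b\gets b-1$\\
7 & \qquad \textbf{if} $b<s_j$ \textbf{then} report the node $[b,e]$ of depth $d$\\
8 & \quad push $[b,e]$\\
\hline
\end{tabular}
\end{center}

The variable $b$ is held by a left cursor and $e$ by a right cursor. Another right cursor computes $m$. A push saves the left cursor with the interval, and a pop resumes it.

For example, let $T=abaabababa\$$. Then $L=abbb\$baaaaa$, the heads are $1,2,5,6,7$, and $h[2..11]=0,1,1,3,3,5,0,2,2,4$. The first four phases only push their leaves. The last phase reports $[6,7]$, $[4,7]$, $[2,7]$, and $[1,11]$, which are $ababa$, $aba$, $a$, and $\varepsilon$. The nodes $[8,11]$ and $[10,11]$ lie inside a run, and line~4 passes over them without building them.

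\subsection{Analysis}

\begin{lemma}\label{lem:climb}
Phase $j$ builds, from the bottom up, exactly the internal nodes whose last head is $s_j$. While a node is built, every gap between two of its children is tested in line~4 or line~5.
\end{lemma}
\begin{proof}
We maintain two invariants. At line~3, $[b,e]$ is a node whose last head is $s_j$. At all times, the stack holds disjoint nodes to the left of $b$, in order, with the rightmost on top. Both hold when a phase starts, since earlier phases stay to the left of $s_j$. Lines~6 and~8 preserve the order of the stack, and line~6 keeps it to the left of $b$.

At the root we have $d=-1$, and the loop stops. Otherwise, by (F2), $d$ is the depth of the parent $v$ of $[b,e]$. By (F1), $v$ contains $s_{j+1}$ if and only if $d\le m$. For $j=r$ both statements are false, as $m=-1$. So the loop continues exactly when the last head of $v$ is $s_j$.

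By (F1) again, widening $[b,e]$ one row at a time while $h\ge d$ yields $v$. It remains to check the jumps. A node popped in line~6 contains the row $b-1$, which lies in $v$, and does not contain $s_j$, which also lies in $v$. It is therefore a proper descendant of $v$ and lies within one child. So the jump stays in $v$ and skips no gap between children.
\end{proof}

A node built in phase $j$ satisfies $b\le s_j\le e<s_{j+1}$, so it is contained in a run exactly when $b=s_j$. Every node that is not contained in a run contains a head. By Lemmas~\ref{lem:mr} and~\ref{lem:climb}, line~7 therefore reports every maximal repeat once, and nothing else. The nodes come in order of their last heads, and bottom-up for each head. This is postorder.

To report $\repr(P)$, we note the gaps with $h=d$ that lines~4 and~5 cross. They delimit the children, and their labels give the character $c$ of each child $Pc$. A cursor stands on the first row of each child at some point in these lines, so we also obtain the run and the $\SA$-value of that row.

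For the time, view the stacked nodes, $[b,e]$, and the remaining single rows as a partition of $[1,n]$. Each step in line~4 or line~6 joins two parts, and no part is ever split. Hence there are at most $n-1$ steps, and each iteration of line~3 makes at least one. Line~2 scans each run once, and opening the $3r$ cursors takes $O(n)$ time.

For the space, there are only $r$ pushes, and the current node has at most $\sigma\le r$ children. We have proved the following theorem.

\begin{theorem}\label{thm:traverse}
From the RLBWT of $T$, we can output $\repr(P)$ for all maximal repeats $P$ in postorder in $O(n)$ time and $O(r)$ words. Each child comes with the run and the $\SA$-value of its first row.
\end{theorem}

\section{Enumeration of characteristic substrings in $O(r)$ words}\label{sec:enum}

The next theorem implies the main theorem of~\cite[Section~4]{renum}, which has the same outputs and $O(n\log\log_w(n/r))$ in place of $O(n)$.

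\begin{theorem}\label{thm:main}
From the RLBWT of $T$, using $O(rw)$ bits of working space, we can deterministically output
\begin{itemize}
\item[(i)] $\repr(P)$ for every maximal repeat $P$, in $O(n)$ time;
\item[(ii)] $(\interval(P),|P|)$ for every MUS $P$, in $O(n)$ time;
\item[(iii)] $(\interval(W),|W|,c)$ for every MAW $Wc$, where $c$ is a character, in $O(n+occ)$ time.
\end{itemize}
Here $occ$ is the number of MAWs.
\end{theorem}

Part (i) is contained in Theorem~\ref{thm:traverse}.

\begin{proof}[Proof of (ii)]
The longest prefix of suffix $p$ that is a repeat has length $u(p)=\max(\lambda(p),\lambda'(p))$. Set $u(n+1)=0$. The only possible MUS starting at $p$ is $T[p..p+u(p)]$, which exists because $\$$ is unique. It is a MUS exactly when $T[p+1..p+u(p)]$ is a repeat, that is, when $u(p+1)\ge u(p)$. We test this for every $p$ by Lemma~\ref{lem:scan}(ii). On success we output $([i,i],u(p)+1)$, where $i$ is the row of $p$.
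\end{proof}

For part (iii), let $\Lambda(W)$ be the list of the pairs $(a,\interval(aW))$ such that $a\ne\$$ and $aW$ occurs. We write $a\in\Lambda(W)$ if the list has an entry for $a$. By~\eqref{eq:lf}, the list depends only on $\interval(W)$.

\begin{lemma}\label{lem:maw}
The MAWs are the $\sigma$ words $\$c$ with $c\in\Sigma$, and the words $aPc$ such that $P$ is a maximal repeat, $Pc$ occurs, $a\in\Lambda(P)$, and $a\notin\Lambda(Pc)$.
\end{lemma}
\begin{proof}
Every character occurs in $T$, so the MAWs are the words $aPc$ such that $aP$ and $Pc$ occur and $aPc$ does not. For $a=\$$, this means that $P$ is empty and $c$ is arbitrary. For $a\ne\$$, it means that $Pc$ occurs, $a\in\Lambda(P)$, and $a\notin\Lambda(Pc)$. In that case $\interval(P)$ has a row with $L=a$, while $\interval(Pc)$ has none. So $P$ is branching and its interval is not contained in a run. By Lemma~\ref{lem:mr}, $P$ is a maximal repeat.
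\end{proof}

\begin{proof}[Proof of (iii)]
Output the words $\$c$ directly; $\interval(\$)$ is the $\LF$-image of the row where $L$ is $\$$. Then run the traversal of Theorem~\ref{thm:traverse}. On a second stack, keep $\Lambda(Q)$ for each reported node $Q$ whose parent has not been reported. When $P$ is reported, do the following.
\begin{enumerate}
\item Get the list of each child. If the child $[x,y]$ lies in one run, its list is the single entry $(L[x],[\LF(x),\LF(y)])$, or is empty if $L[x]=\$$. We can test for this case and compute the entry in $O(1)$ time, since we know the run of $x$. The other children are maximal repeats. By postorder, their lists are the topmost ones on the second stack, and we pop them.
\item Form $\Lambda(P)$ by merging entries with the same character. By~\eqref{eq:lf}, the merged interval is the union of their intervals, so we keep the two extreme endpoints.
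\item For each child $Pc$ and each $a\in\Lambda(P)$ with $a\notin\Lambda(Pc)$, output $(\interval(aP),|P|+1,c)$. Then push $\Lambda(P)$ and discard the lists of the children.
\end{enumerate}
By Lemma~\ref{lem:maw}, every MAW is output exactly once.

\emph{Time.}
Let $P$ have $k\ge2$ children. With scratch arrays indexed by $\Sigma$ and cleared after each use, the three steps take $O(k+k|\Lambda(P)|)$ time. The first terms sum to $O(n)$, since the suffix tree has $n$ leaves. For $a\in\Lambda(P)$, let $k_a\ge1$ be the number of children whose lists contain $a$. The share of $a$ in the second term is
\[
k\ \le\ 2(k-1)\ =\ 2(k-k_a)+2(k_a-1).
\]
Here $k-k_a$ is the number of MAWs output for $a$ and $P$, and $k_a-1$ is the number of entries that disappear when those for $a$ are merged. Entries are created only in step~1, at nodes that lie in a run while their parents do not. These nodes are disjoint, so at most $n$ entries are ever created. The total time is $O(n+occ)$.

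\emph{Space.}
The nodes on the second stack are disjoint and none is contained in a run, so each run meets at most two of them. A list has at most one entry for each run that its node meets. The stack thus holds $O(r)$ words, and everything else needed for the current node takes $O(\sigma)=O(r)$ words.
\end{proof}

In the earlier example, $P=aba$ has the children $aba\$$, $abaa$, and $abab$. Their lists contain the characters $\{b\}$, $\emptyset$, and $\{a,b\}$. Step~3 outputs the MAWs $aaba\$$, $aabaa$, and $babaa$.

The extension in~\cite[Section~5]{renum} also asks for the $\SA$-value at the first row of each output interval. We already have it in parts (i) and (ii). In part (iii), it is $n$ for the words $\$c$. For the other words, store $\SA[x]-1$ with each entry created in step~1, and keep the value of the leftmost entry when merging.

\section{Conclusion}

We reproved that maximal repeats, MUSs, and MAWs can be enumerated from the RLBWT in $O(r)$ words, in time linear in $n$ and the output size. The proof scans the LCP array instead of following Weiner links. A bottom-up traversal fits in $O(r)$ words once it is restricted to the ancestors of the $r$ run heads, and these ancestors include all maximal repeats.

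\section*{Appendix A: Proof of Lemma~\ref{lem:move}}

The cutting rule and its analysis are from~\cite{move}. Since we may spend $O(n/r)$ time per operation, we replace search trees by a grid, in the spirit of length capping~\cite{BL}.

Let $g=\lceil n/r\rceil$. The \emph{grid} consists of the at most $r$ points $1,1+g,1+2g,\dots$ in $[1,n]$. The images of the pieces under $\pi$ also partition $[1,n]$. Keep the pieces in one sorted linked list and the images in another, with links between each piece and its image. To sort a list, distribute its intervals by their first elements into the grid cells and use insertion sort in each cell. This costs $O(g)$ time per interval.

A \emph{cut} splits a piece and its image at corresponding points in $O(1)$ time. Both halves remember their original piece. Scan the two lists and cut so that every grid point starts both a piece and an image, and store pointers from the grid to these. There are now $q=O(r)$ pieces. From here on, the piece or the image containing any $x$ is found in $O(g)$ time by walking from the preceding grid point. This is how a cursor is opened.

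The \emph{weight} of an image is the number of pieces that start in it. While some image has weight at least four, cut it just before the third of these starts. Both halves have weight at least two, and the one new start cannot lower any weight. So each cut increases the number of images of weight at least two. After $t$ cuts, the total weight $q+t$ is therefore at least $2t$, which gives $t\le q$.

To find the images to cut, keep a work list that initially holds all of them. After a cut, add its two halves and the image containing the new start. Each cut and each examination of an image takes $O(g)$ time, so the total is $O(qg)=O(n)$.

Finally, store with each piece a pointer to the piece that contains the first element of its image. To move a cursor from $x$, compute $\pi(x)$ by one addition, follow this pointer, and walk right to the piece containing $\pi(x)$. Every weight is at most three, so the walk has at most three steps. \qed

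\end{document}
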